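\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbb{I}}

\title{Exact Error Exponents for Classification\\ with Sparse Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classifier sees $N$ samples from each of two unknown distributions on $m$ symbols, at $\ell_1$ distance at least $\eps$, and must say which of them produced $n$ further samples. For $N,n=o(m)$, the logarithm of the minimax error probability $P_e^*$ has been known only up to a constant factor. This paper determines the factor.
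\begin{enumerate}
\item When every symbol has probability at most $\eta/m$, $-\log P_e^*$ is asymptotic to the value of an explicit moment problem. This holds for all sparse growth rates of $N$ and $n$ that allow consistency.
\item For $\eps\le1$, $\eta>2$ and $n^2=o(Nm)$, the moment problem reduces to a minimization over one real variable. The exponent increases strictly when $n$ reaches order $\sqrt{Nm}$.
\item The exponent is also found when only the training samples are sparse.
\item With no bound on the symbol probabilities, $-\log P_e^*\sim \frac{e\,\eps^4}{4(2-\eps)}\frac{N^2n}{m^2}$, provided that the right side diverges, $N=o(m)$, and $n\log^4(2+n/N)=o(m)$.
\end{enumerate}
\end{abstract}

\begin{IEEEkeywords}
classification, likelihood-free hypothesis testing, sparse sample, generalized error exponent, sharp constant
\end{IEEEkeywords}

\section{INTRODUCTION}

Two unknown sources on the alphabet $[m]=\{1,\ldots,m\}$ each supply a training sequence of length $N$. A test sequence of length $n$ is drawn from one of them, and the task is to tell which. When $m$ is far larger than $N$ and $n$, neither source can be estimated. The decision must then rest on the few symbols that are seen more than once.

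Huang and Meyn \cite{HM12} studied this problem for sources that are $\eps$ apart in $\ell_1$ and give every symbol probability at most $\eta/m$. They showed that for $N,n=o(m)$ the minimax error probability decays exponentially in $\min\{N^2,Nn\}/m$, and they called the coefficient the \emph{generalized error exponent}. Their classifier guarantees an exponent of $\eps^4/(160\eta^2)$, and their converse shows that the exponent is finite. Later work \cite{GP24,GHP23} covers many more regimes but also leaves a constant factor undetermined. Three questions remain:
\begin{enumerate}
\item What is the value of the optimal exponent?
\item The normalization stops depending on $n$ once $n\ge N$. Are further test samples of any use?
\item What is the exponent when frequent symbols are allowed alongside rare ones?
\end{enumerate}

We answer them with achievability and converse bounds whose ratio tends to one. The main findings are as follows.
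\begin{enumerate}
\item In the model of \cite{HM12}, the optimal exponent is the value of a moment problem (Theorems~\ref{t:ach} and~\ref{t:conv}). For example, if $\eps\le 1$, $\eta>2$ and $n=o(N)$, it equals $(\sqrt{\tau+\eps^2/2}-\sqrt\tau)^2$ with $\tau=\eta(1-\eps/2)$.
\item For the same $\eps$ and $\eta$, the exponent is constant on the range $N\ll n\ll\sqrt{Nm}$. It is strictly larger beyond that range, because symbols seen three times start to contribute (Corollary~\ref{c:closed}). For $n\gg m$ it equals $\frac12(\sqrt{1+\eps^2}-1)^2$ (Theorem~\ref{t:long}).
\item Over all pairs of distributions, the exponent in the normalization $N^2n/m^2$ is $e\eps^4/(4(2-\eps))$ (Theorems~\ref{t:ach2} and~\ref{t:conv2}). Here the converse excludes some $n$ that are within a polylogarithmic factor of $m$.
\end{enumerate}

{\bf\em Related work:} Error exponents for a fixed alphabet are due to Ziv \cite{Ziv} and Gutman \cite{Gut}, and consistency for a growing alphabet to Kelly et al.\ \cite{KWTV}. Gerber and Polyanskiy \cite{GP24}, who call the problem likelihood-free hypothesis testing, found how the sample complexity depends on $\eps$. The strongest earlier result for our problem is that of Gerber, Han and Polyanskiy \cite{GHP23}. They give the sample complexity for every error probability up to constant factors, with and without the bound $\eta/m$. In particular, the normalization $N^2n/m^2$ follows from their work. Unequal training lengths are treated up to logarithmic factors in \cite{KPS}. Sharp constants are known for uniformity testing \cite{HM13,GuP,Kip}, where the null distribution is given. We know of no earlier sharp constant for classification with sparse samples.

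Several tools are borrowed. Weighted coincidence counts, and the exchange of the two sources in the converse, come from \cite{HM12}. Testing between convex sets through the Hellinger distance goes back to Le Cam and Birg\'e \cite{LeCam}; see \cite{GJN} for Poisson observations. Splitting symbols according to a pilot sample is due to Diakonikolas and Kane \cite{DK}. Hiding light symbols behind heavy ones is the idea of \cite{BFRSW,Val}. Matching moments by duality with polynomials is standard in functional estimation \cite{WY}, and the change of measure in Proposition~\ref{p:conv} is in the manner of \cite{SGB}.

\section{Notation and Model}

The sequences $\mathbf X,\mathbf Y\in[m]^N$ and $\mathbf Z\in[m]^n$ are independent and i.i.d., with marginals $\pi,\mu,\nu$. Their joint law is $\Prob_{(\pi,\mu,\nu)}$. Hypothesis $H0$ is $\nu=\pi$, and $H1$ is $\nu=\mu$. The pair $(\pi,\mu)$ lies in
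\[
\Pi_m=\{(\pi,\mu):\ \|\pi-\mu\|_1\ge\eps,\ \ \max_j\max\{\pi_j,\mu_j\}\le\eta/m\}.
\]
The constants $\eps\in(0,2)$ and $\eta>2/(2-\eps)$ are fixed. The bound $\eta$ is finite, except in Theorems~\ref{t:ach2} and~\ref{t:conv2} and their proofs, where $\eta=\infty$. The minimax error probability is
\[
P_e^*=\min_{\phi}\ \sup_{(\pi,\mu)\in\Pi_m}\bigl[\tfrac12\Prob_{(\pi,\mu,\pi)}\{\phi=1\}+\tfrac12\Prob_{(\pi,\mu,\mu)}\{\phi=0\}\bigr],
\]
where $\phi$ ranges over $\{0,1\}$-valued functions of the data. Replacing a randomized classifier by its more likely output at most doubles each error probability, so we use randomization freely. All limits are as $m\to\infty$, with $N$ and $n$ depending on $m$. We write
\[
\lambda=N/m,\qquad \kappa=n/m,\qquad r=\min\{N^2,Nn\}/m=\lambda\min\{N,n\}.
\]

Let $\cG$ be the set of laws $G$ of a random pair $(p,q)\in[0,\eta]^2$ with
\[
\E p=\E q=1,\qquad \E|p-q|\ge\eps .
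\]
This set is convex and weakly compact. For $(\pi,\mu)\in\Pi_m$, it contains the empirical law of the $m$ points $(m\pi_j,m\mu_j)$.

A symbol has \emph{pattern} $v=(a,b,c)$ if it occurs $a$ times in $\mathbf X$, $b$ times in $\mathbf Y$ and $c$ times in $\mathbf Z$. Let $\varphi_v$ be the number of symbols with pattern $v$, and put $\tilde v=(b,a,c)$. Write $\psi_k(x)=e^{-x}x^k/k!$. For a law $G$ on $[0,\infty)^2$ and $s>0$, define
\begin{equation}\label{e:f}
f_{G,s}(v)=\E[\psi_a(s\lambda p)\psi_b(s\lambda q)\psi_c(s\kappa p)]
=\frac{(s\lambda)^{a+b}(s\kappa)^c}{a!\,b!\,c!}\,\E[p^{a+c}q^be^{-U}],
\end{equation}
where $U=s\lambda(p+q)+s\kappa p$. This is the pattern distribution of a random symbol under $H0$, when the sample sizes are Poisson with means $sN,sN,sn$. Finally, set
\[
H_v(G,s)=m\Bigl(\sqrt{f_{G,s}(v)}-\sqrt{f_{G,s}(\tilde v)}\Bigr)^2,\qquad H(G,s)=\sum_{v:\,a>b}H_v(G,s).
\]

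\section{Exact Generalized Error Exponent}\label{s:main}

We work under the two assumptions of \cite{HM12}. The second is necessary for $P_e^*\to0$, as shown there.
\begin{assumption}\label{a:1} $N=o(m)$ and $n=o(m)$. \end{assumption}
\begin{assumption}\label{a:2} $r\to\infty$. \end{assumption}

For $G\in\cG$, put
\[
D_0(G)=\bigl(\sqrt{\E p^2}-\sqrt{\E q^2}\bigr)^2,\qquad
D_k(G)=\bigl(\sqrt{\E p^{k+1}}-\sqrt{\E p^kq}\bigr)^2\quad(k\ge1),
\]
and define
\begin{equation}\label{e:R}
R_m=\min_{G\in\cG}\Bigl\{\frac{N^2}{2m}D_0(G)+N\sum_{k\ge1}\frac{(n/m)^k}{k!}D_k(G)\Bigr\}.
\end{equation}
The term $D_0$ accounts for symbols seen twice in one training sequence. The term $D_k$ accounts for symbols seen once in training and $k$ times in the test sequence.

\begin{theorem}[Achievability]\label{t:ach}
Under Assumptions~\ref{a:1} and~\ref{a:2}, $-\log P_e^*\ge(1-o(1))R_m$.
\end{theorem}

\begin{theorem}[Converse]\label{t:conv}
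Under Assumptions~\ref{a:1} and~\ref{a:2}, $-\log P_e^*\le(1+o(1))R_m$.
\end{theorem}

The optimal generalized error exponent is therefore $J=\lim R_m/r$, whenever this limit exists. To describe the possible limits, write $R_m/r=\min_{\cG}\Phi_m$, where
\[
\Phi_m=\sum_{k\ge0}w_{m,k}D_k,\qquad w_{m,0}=\frac{N^2}{2mr},\qquad w_{m,k}=\frac{N\kappa^k}{k!\,r}\quad(k\ge1).
\]
Call a subsequence of values of $m$ \emph{regular} if each $w_{m,k}$ has a limit $w_k\in[0,\infty]$ along it. Every subsequence contains a regular one, so it suffices to prove the two theorems along regular subsequences.

We always have $w_0\ge\frac12$ and $w_1\ge1$. For $k\ge1$ we have $w_{m,k+1}\le\kappa w_{m,k}$, and $\kappa\to0$. Hence there is $K\in\{1,2,\ldots,\infty\}$ such that $w_k=\infty$ for $1\le k<K$ and, if $K$ is finite, $w_K<\infty$ and $w_k=0$ for $k>K$. If $w_0=\infty$, then $n=o(N)$ and $K=1$. Let $K'=K$ if $K$ is finite, and $K'=1$ otherwise. Put $\Phi=\sum_kw_kD_k$, with $\infty\cdot0=0$.

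\begin{lemma}\label{l:limit}
Along a regular subsequence, $\Phi$ attains its minimum $J$ on $\cG$. Moreover $0<J<\infty$ and $R_m/r\to J$.
\end{lemma}
\begin{proof}
Each $D_k$ is continuous, so $\Phi$ is lower semicontinuous and attains its minimum. If $D_0=D_1=0$, then $\E p^2=\E q^2=\E pq$, so $p=q$ almost surely. Thus $J>0$.

Let $G^\circ$ be the law with $p\equiv1$, $q\in\{0,\eta\}$ and $\E q=1$. It has $D_k=0$ for all $k\ge1$. If $w_0=\infty$, replace $G^\circ$ by its symmetrization, meaning its average with the law of $(q,p)$. In both cases
\begin{equation}\label{e:slater}
\Phi(G^\circ)<\infty,\qquad \E_{G^\circ}|p-q|=2(1-1/\eta)>\eps .
\end{equation}
Thus $J<\infty$.

If $\Phi(G)<\infty$, then $\Phi_m(G)\to\Phi(G)$. Indeed, the terms with $w_k=\infty$ vanish, and the terms with $k>K$ sum to at most $w_{m,K}\sum_{i\ge1}\kappa^i\eta^{K+i+1}=o(1)$. Hence $\limsup R_m/r\le J$. If $G_m\to G$ weakly, then $\liminf\Phi_m(G_m)\ge\Phi(G)$ by Fatou's lemma. Compactness of $\cG$ now gives $\liminf R_m/r\ge J$.
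\end{proof}

\begin{corollary}\label{c:closed}
Let $\eps\le1$, $\eta>2$ and $\tau=\eta(1-\eps/2)$, and let Assumptions~\ref{a:1} and~\ref{a:2} hold.
\begin{enumerate}
\item If $n^2=o(Nm)$, and in particular if $n=O(N)$, then
\begin{equation}\label{e:closed}
-\log P_e^*\sim\min_{0\le x\le\eps^2/2}\Bigl\{\frac{N^2}{2m}\bigl(\sqrt{\tau+\eps^2-x}-\sqrt{\tau+x}\bigr)^2+\frac{Nn}{m}\bigl(\sqrt{\tau+x}-\sqrt\tau\bigr)^2\Bigr\}.
\end{equation}
In this range the exponent is $(\sqrt{\tau+\eps^2/2}-\sqrt\tau)^2$ if $n=o(N)$, and $\frac12(\sqrt{\tau+\eps^2}-\sqrt\tau)^2$ if $N=o(n)$.
\item If $\liminf n^2/(Nm)>0$, then $\liminf(-\log P_e^*)/r>\frac12(\sqrt{\tau+\eps^2}-\sqrt\tau)^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
1) The terms $k\ge2$ of \eqref{e:R} sum to $O(N\kappa^2)=o(r)$, uniformly on $\cG$. It remains to minimize the first two terms. Every $G\in\cG$ satisfies
\begin{equation}\label{e:two}
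\E pq\le\eta\,\E\min\{p,q\}\le\tau,\qquad \E p^2+\E q^2-2\E pq\ge(\E|p-q|)^2\ge\eps^2 .
\end{equation}
Put $C=\E pq$, $u=\sqrt{D_1}$ and $z=\sqrt{D_0}$. Then $\sqrt{\E p^2}\le\sqrt C+u$ and $\sqrt{\E q^2}\le\sqrt C+u+z$. For $y\ge0$ the quantity $(\sqrt C+y)^2-C$ is nondecreasing in $C$, so \eqref{e:two} gives
\[
(\sqrt\tau+u)^2+(\sqrt\tau+u+z)^2\ge2\tau+\eps^2 .
\]
Scale $(u,z)$ down until equality holds. This can only lower $\frac{N^2}{2m}z^2+\frac{Nn}{m}u^2$. With $x=(\sqrt\tau+u)^2-\tau\in[0,\eps^2/2]$, the lowered value is the expression in \eqref{e:closed}.

Conversely, given $x\in[0,\eps^2/2]$, define a four-point law $G_x$ as follows. The difference $p-q$ is $\eps$ or $-\eps$ with equal probability. Given its sign, $\min\{p,q\}$ takes values in $\{0,\eta-\eps\}$, with mean $1-\eps+x/\eps$ if $p>q$ and mean $1-x/\eps$ if $p<q$. Both means lie in $[0,1]\subset[0,\eta-\eps]$. Then $G_x\in\cG$, and
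\[
\E pq=\tau,\qquad \E p^2=\tau+x,\qquad \E q^2=\tau+\eps^2-x .
\]
This proves \eqref{e:closed}. The minimizing $x$ tends to $\eps^2/2$ if $n=o(N)$, and to $0$ if $N=o(n)$.

2) Along any regular subsequence, $w_0=\frac12$, $w_1=\infty$ and $w_2>0$. A minimizer $G$ of $\Phi$ therefore has $\E p^2=\E pq$. By \eqref{e:two}, $D_0(G)\ge(\sqrt{\tau+\eps^2}-\sqrt\tau)^2$, and equality requires equality throughout \eqref{e:two}. In that case $|p-q|=\eps$ and $\min\{p,q\}\in\{0,\eta-\eps\}$ almost surely. Together with the unit means and $\E p(p-q)=0$, this forces $G$ to be $G_x$ with $x=0$. For that law,
\[
\E p^2(p-q)=-\E[p(\eta-p)(p-q)]=-\tfrac12\eps^2(\eta-2)\ne0,
\]
so $w_2D_2(G)>0$. In either case $J$ exceeds the stated value.
\end{proof}

The assumption $n=o(m)$ can also be removed. Let $\cG'=\{G\in\cG:\E[q\,|\,p]=p\}$, and for $t>0$ define
\[
\Psi_t(G)=\frac12\sum_{c\ge0}\Bigl(\sqrt{\E[q^2\psi_c(tp)]}-\sqrt{\E[p^2\psi_c(tp)]}\Bigr)^2,\qquad J_t=\min_{G\in\cG'}\Psi_t(G).
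\]
The set $\cG'$ is nonempty and compact, and the series converges uniformly for bounded $t$. Hence $\Psi_t(G)$ is jointly continuous and $J_t$ is continuous.

\begin{theorem}[Long test sequences]\label{t:long}
Let $N=o(m)$ and $m=o(N^2)$. If $n/m\to t\in(0,\infty)$, then $-\log P_e^*\sim J_tN^2/m$. If $n/m\to\infty$, $\eps\le1$ and $\eta>2$, then
\[
-\log P_e^*\sim\tfrac12\bigl(\sqrt{1+\eps^2}-1\bigr)^2N^2/m .
\]
\end{theorem}

Two remarks put these values in context.
\begin{enumerate}
\item The right side of \eqref{e:closed} lies between $\frac{\eps^4}{8(\tau+\eps^2)}$ and $\frac{\eps^4}{8\tau}$ times $\frac{N^2n}{m(2N+n)}$. To see this, use $\sqrt y-\sqrt z=(y-z)/(\sqrt y+\sqrt z)$ and minimize a quadratic. In that range the exponent has order $1/\eta$, whereas the guarantee in \cite{HM12} has order $1/\eta^2$.
\item Take $\eps=1$ and $\eta=4$. The optimal exponent is about $0.0279$ for $n\ll N$, $0.0505$ for $N\ll n\ll\sqrt{Nm}$, and $0.0858$ for $n\gg m$. The guarantee in \cite{HM12} is about $0.0004$.
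\end{enumerate}

\section{Exact exponent when frequent symbols are allowed}\label{s:free}

Now let $\eta=\infty$, so that $\Pi_m$ contains all pairs at $\ell_1$ distance at least $\eps$. Assumption~\ref{a:2} is replaced by the following.
\begin{assumption}\label{a:3} $N^2n/m^2\to\infty$. \end{assumption}

\begin{theorem}[Achievability]\label{t:ach2}
Let $\eta=\infty$. Under Assumptions~\ref{a:1} and~\ref{a:3},
\[
-\log P_e^*\ge(1-o(1))\frac{e\,\eps^4}{4(2-\eps)}\,\frac{N^2n}{m^2}.
\]
\end{theorem}

\begin{theorem}[Converse]\label{t:conv2}
Let $\eta=\infty$, and let Assumptions~\ref{a:1} and~\ref{a:3} hold. If $n\log^4(2+n/N)=o(m)$, then
\[
-\log P_e^*\le(1+o(1))\frac{e\,\eps^4}{4(2-\eps)}\,\frac{N^2n}{m^2}.
\]
For $\eps<1$, the same bound with $2-2\eps$ in place of $2-\eps$ holds without this extra condition.
\end{theorem}

The extra condition holds whenever $n=O(N)$, and whenever $n=o(m/\log^4m)$. The factor $e$ arises as follows. In the hardest pairs, the two distributions place their common mass $1-\eps/2$ on symbols that are seen once on average. This choice maximizes the number of uninformative symbols seen exactly twice, because $xe^{-x}$ is largest at $x=1$.

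\section{Proof of achievability: optimally weighted coincidences}

Fix $s\in(0,1)$. A classifier can draw independent Poisson lengths with means $sN,sN,sn$ and use only prefixes of those lengths. The data run out with probability $e^{-\Omega(\min\{N,n\})}$. In every theorem above the claimed value of $-\log P_e^*$ is $o(\min\{N,n\})$, so this event is negligible. We may therefore treat all symbol counts as independent Poisson variables.

Each classifier below decides $H0$ if and only if a statistic $T$ is positive. Exchanging $\mathbf X$ and $\mathbf Y$ changes the sign of $T$, and $\Pi_m$ is symmetric. It thus suffices to bound $\Prob\{T\le0\}$ under $H0$, uniformly on $\Pi_m$.

\subsection{Rare symbols}

Let $\cS=\{(a,0,c):a\in\{1,2\},\ 0\le c\le n\}$. For weights $\theta\in\mathbb R^{\cS}$, put $T=\sum_{v\in\cS}\theta_v(\varphi_v-\varphi_{\tilde v})$.

\begin{proposition}\label{p:ach}
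There are weights $\theta$ such that, in the Poisson model under $H0$, every $(\pi,\mu)\in\Pi_m$ satisfies
\[
\log\Prob\{T\le0\}\le1-\min_{G\in\cG}\sum_{v\in\cS}H_v(G,s).
\]
\end{proposition}
\begin{proof}
Define
\[
F(\theta,G)=m\sum_{v\in\cS}\bigl[(1-e^{-\theta_v})f_{G,s}(v)+(1-e^{\theta_v})f_{G,s}(\tilde v)\bigr].
\]
Let $G$ be the empirical law of the points $(m\pi_j,m\mu_j)$. Independence across symbols and $\log x\le x-1$ give
\[
\log\Prob\{T\le0\}\le\log\E e^{-T}\le-F(\theta,G).
\]
The function $F$ is continuous, concave in $\theta$ and affine in $G$, and $\cG$ is compact and convex. Under these conditions the minimax theorem \cite{Sion} gives $\sup_\theta\min_GF=\min_G\sup_\theta F$. Optimizing each $\theta_v$ separately yields $\sup_\theta F(\theta,G)=\sum_{v\in\cS}H_v(G,s)$.
\end{proof}

Let $G_m$ attain the minimum in Proposition~\ref{p:ach}, and let $I_m$ be the minimum value. To bound $\liminf I_m/r$, pass to a subsequence that realizes it and along which $G_m\to G\in\cG$.

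\begin{proof}[Proof of Theorem~\ref{t:ach}]
Work along a regular subsequence. In \eqref{e:f}, $U\to0$ uniformly on $[0,\eta]^2$. Keeping only the patterns $(2,0,0)$ and $(1,0,k)$, Fatou's lemma gives
\[
\liminf I_m/r\ge s^2w_0D_0(G)+\sum_{k\ge1}s^{k+1}w_kD_k(G)\ge s^{K'+1}\Phi(G)\ge s^{K'+1}J .
\]
The second inequality holds because every finite nonzero weight has index at most $K'$. Let $s\uparrow1$ and apply Lemma~\ref{l:limit}.
\end{proof}

\begin{proof}[Proof of achievability in Theorem~\ref{t:long}]
Here $r=N^2/m$ for large $m$. Suppose first that $\kappa\to t<\infty$. The terms $H_{(1,0,c)}$ carry a factor $N\gg r$. So either $I_m/r\to\infty$, or $\E_G[(p-q)p^ce^{-stp}]=0$ for all $c\ge0$. In the latter case $G\in\cG'$ by the Weierstrass approximation theorem, and the patterns $(2,0,c)$ give
\[
\liminf I_m/r\ge s^2\Psi_{st}(G)\ge s^2J_{st}.
\]
Let $s\uparrow1$.

If $\kappa\to\infty$, discarding test samples shows that every $J_t$ is achievable. Fix $G\in\cG'$, and let $\xi$ be Poisson with mean $tp$ given $(p,q)$. Put $V=\E[p^2|\xi]^{1/2}$ and $W=\E[(q-p)^2|\xi]^{1/2}$. Since $\E[q|p]=p$, we have $\E[q^2|\xi]=V^2+W^2$. Two applications of Jensen's inequality give
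\[
\Psi_t(G)=\tfrac12\E\bigl(\sqrt{V^2+W^2}-V\bigr)^2\ge\tfrac12\bigl(\sqrt{(\E V)^2+(\E W)^2}-\E V\bigr)^2 .
\]
The right side increases in $\E W$ and decreases in $\E V$. We have $\E W\ge\E|p-q|\ge\eps$, and
\[
\E V\le\E[\xi/t]+\E[(p-\xi/t)^2]^{1/2}=1+t^{-1/2}.
\]
Hence $\liminf_{t\to\infty}J_t\ge\frac12(\sqrt{1+\eps^2}-1)^2$.
\end{proof}

\subsection{Arbitrary distributions}

\begin{proof}[Proof of Theorem~\ref{t:ach2}]
Fix a small $\delta>0$, and put $s=1-2\delta$ and $M=2N+n$. From each sequence take a pilot block and a main block. Their lengths are independent Poisson variables, with means $\delta$ and $s$ times the length of the sequence. As before, the chance of running out of data is negligible.

Let $k_j$ be the total count of symbol $j$ in the three pilot blocks. Split $j$ into $1+k_j$ new symbols, and send each occurrence of $j$ in the main blocks to one of them uniformly at random. On the resulting main blocks, compute
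\[
T=\frac2{Nn}\bigl(\varphi_{(1,0,1)}-\varphi_{(0,1,1)}\bigr)+\frac2{N^2}\bigl(\varphi_{(0,2,0)}-\varphi_{(2,0,0)}\bigr).
\]

\emph{The pilot blocks.} Assume $H0$, and let $\Lambda_j=N(\pi_j+\mu_j)+n\pi_j$. Then $\sum_j\Lambda_j=M$, and the $k_j$ are independent Poisson variables with means $\delta\Lambda_j$. Fix a constant $A\ge8/\delta$ with $e^{-\delta A/4}\le\delta/4$. Call $j$ \emph{bad} if $\Lambda_j>A(1+k_j)$. This is impossible if $\Lambda_j\le A$, and in any case its probability is at most
\[
e^{\Lambda_j/A}\,\E e^{-k_j}=\exp\{\Lambda_j/A-(1-e^{-1})\delta\Lambda_j\}\le e^{-\delta\Lambda_j/2}.
\]
Put $z_j=\delta N(\pi_j+\mu_j)/4\le\delta\Lambda_j/4$. Since $e^z-1\le ze^z$, we get $\E\exp(z_j\ind\{j\text{ bad}\})\le1+z_je^{-\delta A/4}$. Therefore
\[
\Prob\Bigl\{\sum_{j\text{ bad}}(\pi_j+\mu_j)>\delta\Bigr\}\le\exp\Bigl\{-\frac{\delta N}4\bigl(\delta-2e^{-\delta A/4}\bigr)\Bigr\}\le e^{-\delta^2N/8}.
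\]
Also $\Prob\{\sum_jk_j>M\}=e^{-\Omega(M)}$. Both events are negligible, so we condition on pilot blocks for which neither occurs.

From now on, $\pi_i,\mu_i,\Lambda_i$ refer to the new alphabet, which has at most $m+M$ symbols. Put $d_i=|\pi_i-\mu_i|$ and $u_i=\min\{\pi_i,\mu_i\}$. Splitting preserves the $\ell_1$ distance, so
\[
\sum_i\Lambda_i=M,\qquad \sum_iu_i\le1-\eps/2,\qquad \sum_{i:\,\Lambda_i\le A}d_i\ge\eps-\delta .
\]
Let $D=\sum_ie^{-s\Lambda_i}d_i^2$. The Cauchy--Schwarz inequality and the bound $e^x\le1+e^Ax$ on $[0,A]$ give $(\eps-\delta)^2\le D\,(m+M+e^AM)$. For large $m$, it follows that
\[
D\ge D_*:=(\eps-2\delta)^2/m .
\]

\emph{The main blocks.} Write $T=\sum_iT_i$, where $T_i$ is the contribution of symbol $i$. The $T_i$ are independent, and
\begin{align*}
\E T_i&=s^2e^{-s\Lambda_i}\bigl(2\pi_i^2-2\pi_i\mu_i+\mu_i^2-\pi_i^2\bigr)=s^2e^{-s\Lambda_i}d_i^2,\\
\E T_i^2&=s^2e^{-s\Lambda_i}\Bigl[\frac{4(\pi_i^2+\pi_i\mu_i)}{Nn}+\frac{2(\pi_i^2+\mu_i^2)}{N^2}\Bigr]\le\frac{4M}{N^2n}\,e^{-s\Lambda_i}(u_i+d_i)^2 .
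\end{align*}
We have $(u_i+d_i)^2\le(1+\delta)u_i^2+(1+1/\delta)d_i^2$. Since $\Lambda_i\ge Mu_i$, we also have $u_ie^{-s\Lambda_i}\le1/(esM)$. Consequently,
\[
\sum_i\E T_i^2\le\frac4{N^2n}\bigl[B+(1+1/\delta)MD\bigr],\qquad B:=\frac{(1+\delta)(1-\eps/2)}{es}.
\]
Take $\theta=s^2D_*N^2n/(4B)$. Both $\theta\max_i|T_i|$ and $\theta M/(N^2n)$ are $O(M/m)=o(1)$. Hence
\begin{align*}
\log\E e^{-\theta T}&\le-\theta s^2D+\tfrac12(1+o(1))\,\theta^2\sum_i\E T_i^2\\
&\le-(1-o(1))\,\theta s^2D+(1+o(1))\frac{2B\theta^2}{N^2n}
\le-(1-o(1))\frac{s^4D_*^2N^2n}{8B},
\end{align*}
uniformly in $(\pi,\mu)$ and in the pilot blocks. This bounds $\log\Prob\{T\le0\}$. As $\delta\downarrow0$, the coefficient $s^4(\eps-2\delta)^4/(8B)$ tends to $e\eps^4/(4(2-\eps))$.
\end{proof}

\section{Proof of converse}

{\bf\em Step 1}: Reduce the converse to a bound on $H(G,s)$.

Fix $s>1$. Given a law $G_m$ on $[0,\infty)^2$, draw $(p_j,q_j)$, $j\in[m]$, independently from it. Put $\pi_j=p_j/\sum_ip_i$ and $\mu_j=q_j/\sum_iq_i$. Let $\cE$ be the event that both sums are at least $m/\sqrt s$ and $(\pi,\mu)\in\Pi_m$.

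\begin{proposition}\label{p:conv}
Let $\eta\le\infty$ and $N=o(m)$. Suppose that $H(G_m,s)\le\bar H_m$, where $\bar H_m\to\infty$ and $\bar H_m=o(\min\{N,n\})$. Suppose also that $\Prob(\cE^c)\le e^{-\Omega(\min\{N,n\})}$. Then $-\log P_e^*\le(1+o(1))\bar H_m$.
\end{proposition}
\begin{proof}
Write $f=f_{G_m,s}$ and $\tilde f(v)=f(\tilde v)$. Give symbol $j$ three independent Poisson counts, with means either $(s\lambda p_j,s\lambda q_j,s\kappa p_j)$ for all $j$, or $(s\lambda q_j,s\lambda p_j,s\kappa p_j)$ for all $j$. The array of patterns has law $f^{\otimes m}$ in the first case and $\tilde f^{\otimes m}$ in the second.

Condition on the $(p_j,q_j)$ and list the counted symbols in random order. This gives three i.i.d.\ sequences of Poisson lengths, with marginals $(\pi,\mu,\pi)$ in the first case and $(\mu,\pi,\pi)$ in the second. On $\cE$, the lengths are at least $N,N,n$, except with probability $e^{-\Omega(\min\{N,n\})}$. Applying an optimal classifier to the prefixes gives a test between $f^{\otimes m}$ and $\tilde f^{\otimes m}$. Each of the classifier's two error probabilities is at most $2P_e^*$ on $\Pi_m$, so
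\begin{equation}\label{e:reduce}
\sum\min\{f^{\otimes m},\tilde f^{\otimes m}\}\le4P_e^*+e^{-\Omega(\min\{N,n\})}.
\end{equation}

Let $\rho=\sum_v(f(v)\tilde f(v))^{1/2}=1-H(G_m,s)/m$. Define the law $Q=(f\tilde f)^{1/2}/\rho$, and put $\ell=\frac12\log(f/\tilde f)$ on its support. Since
\[
(f^{1/2}-\tilde f^{1/2})^2=4(f\tilde f)^{1/2}\sinh^2(\ell/2)\ge(f\tilde f)^{1/2}\ell^2,
\]
we have $m\E_Q\ell^2\le2\bar H_m/\rho$. The map $v\mapsto\tilde v$ preserves $Q$ and negates $\ell$, so $\E_Q\ell=0$. With $v_1,\ldots,v_m$ independent with law $Q$, Jensen's inequality gives
\[
\sum\min\{f^{\otimes m},\tilde f^{\otimes m}\}=\rho^m\,\E\exp\Bigl\{-\Bigl|\sum_j\ell(v_j)\Bigr|\Bigr\}\ge\rho^m\exp\Bigl\{-\sqrt{2\bar H_m/\rho}\Bigr\}\ge e^{-(1+o(1))\bar H_m}.
\]
Combine this with \eqref{e:reduce}.
\end{proof}

{\bf\em Step 2}: Choose the prior for rare symbols.

\begin{proof}[Proof of Theorem~\ref{t:conv}]
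Work along a regular subsequence, and let $G$ minimize $\Phi$. If $w_0=\infty$, then $\E p^2=\E q^2$ and $K=1$. Symmetrizing $G$ then leaves $\Phi(G)$ unchanged, so in this case we take $G$ symmetric. In every case, finiteness of $\Phi(G)$ implies
\begin{equation}\label{e:orth}
\E[(p-q)P(p)]=0\quad\text{for every polynomial $P$ of degree less than $K$}.
\end{equation}

Mix $G$ with a small multiple of the law $G^\circ$ in \eqref{e:slater}, and then contract $(p,q)$ slightly towards $(1,1)$. Both operations preserve the unit means and \eqref{e:orth}, and they preserve symmetry when $w_0=\infty$. So the terms of $\Phi$ with infinite weight stay zero, while the at most two terms with finite nonzero weight change continuously. For any $\delta>0$ we thus obtain $G\in\cG$ with
\begin{equation}\label{e:interior}
\Phi(G)\le J+\delta,\qquad \E|p-q|>\eps,\qquad \max\{p,q\}\le\eta'<\eta\ \text{ almost surely}.
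\end{equation}

Define $dG_m=e^U\,dG/Z_m$, where $Z_m=\E_Ge^U\ge1$. Since $U\to0$ uniformly, $G_m\to G$ in total variation. By \eqref{e:interior}, $\cE$ occurs whenever the averages of $p_j$, $q_j$ and $|p_j-q_j|$ are within a small constant of their means under $G$. Hoeffding's inequality gives $\Prob(\cE^c)\le e^{-\Omega(m)}$.

The factor $e^U$ cancels the exponential in \eqref{e:f}, so
\[
f_{G_m,s}(a,b,c)=\frac{(s\lambda)^{a+b}(s\kappa)^c}{Z_m\,a!\,b!\,c!}\,\E_G[p^{a+c}q^b].
\]
We split $H(G_m,s)$ into three groups of patterns.
\begin{enumerate}
\item The patterns $(2,0,0)$ and $(1,0,k)$, $k\ge0$, contribute at most $(s^{K'+1}\Phi(G)+o(1))\,r$. Here $(1,0,0)$ contributes nothing, and the indices $k>K$ are bounded as in Lemma~\ref{l:limit}.
\item The patterns with $a+b\ge2$ and $c\ge1$ contribute $O(m\lambda^2\kappa)=O(r\max\{\lambda,\kappa\})=o(r)$.
\item The patterns with $a+b\ge3$ and $c=0$ contribute nothing if $w_0=\infty$, by symmetry. Otherwise they contribute $O(m\lambda^3)=O(\lambda w_{m,0}r)=o(r)$.
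\end{enumerate}
Proposition~\ref{p:conv} gives $\limsup(-\log P_e^*)/r\le s^{K'+1}(J+\delta)$. Let $s\downarrow1$ and $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{t:long}]
If $\kappa\to t<\infty$, start from a minimizer of $\Psi_t$ on $\cG'$. If $\kappa\to\infty$, start from the law with $p\equiv1$ and $q=1\pm\eps$ with equal probability. Mix with the unsymmetrized $G^\circ$ and contract, as above. This gives a nearby $G\in\cG'$ with the last two properties in \eqref{e:interior}. In the second case we still have $p\equiv1$.

Now let $dG_m$ be proportional to $e^{s\lambda(p+q)}dG$. Again $\Prob(\cE^c)\le e^{-\Omega(m)}$. The patterns with $a+b=1$ contribute nothing to $H(G_m,s)$, because $\E_G[q|p]=p$. Those with $a+b\ge3$ have total probability $O(\lambda^3)$, whatever the value of $\kappa$. Hence
\[
H(G_m,s)\le\bigl(s^2\Psi_{s\kappa}(G)+O(\lambda)\bigr)N^2/m .
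\]
In the first case $\Psi_{s\kappa}(G)\to\Psi_{st}(G)$. In the second, $\Psi_{s\kappa}(G)=\frac12(\sqrt{\E q^2}-1)^2$ for every $\kappa$. Apply Proposition~\ref{p:conv}, let $s\downarrow1$, and let the perturbation tend to zero.
\end{proof}

{\bf\em Step 3}: Choose the prior for arbitrary distributions.

This prior has three parts. Light symbols carry the $\ell_1$ distance, and heavy symbols create noise. These two parts give the right order, as in \cite{Val,GHP23}. The third part has vanishing mass and is needed for the constant. It moves some of the signal from the pattern $(1,0,1)$ to the pattern $(2,0,0)$, while leaving a negligible signal in all other patterns. It is built from the following lemma.

\begin{lemma}\label{l:sigma}
Let $L\ge1$ be an integer, and let $h>0$ satisfy $4L^2\sqrt h\le1$. There is a signed measure $\sigma$ on $[\sqrt h,1]$, of total variation $\|\sigma\|\le4L^2h$, such that $\int P\,d\sigma=P(h)-P(0)$ for every polynomial $P$ of degree at most $L$.
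\end{lemma}
\begin{proof}
Markov's inequality for polynomials \cite[Ch.~4]{DL} states that $\max_{[0,1]}|P'|\le2L^2\max_{[0,1]}|P|$. Since $2L^2\sqrt h\le\frac12$, it gives $\max_{[0,1]}|P|\le2\max_{[\sqrt h,1]}|P|$. Therefore $|P(h)-P(0)|\le4L^2h\max_{[\sqrt h,1]}|P|$. The Hahn--Banach and Riesz representation theorems now provide $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv2}]
Fix $s>1$ and $\eps_1\in(\eps,2)$. In this proof, put
\[
M=s(2N+n),\qquad \alpha=\frac{N}{2N+n},\qquad \beta=1-2\alpha,\qquad h=\frac{s\eps_1M}{m},\qquad B=\frac{1-\eps_1/2}{e}.
\]
Use the coordinates $(x,y)=(M/m)(p,q)$. The three Poisson means are then $(\alpha x,\alpha y,\beta x)$, and $U=(\alpha+\beta)x+\alpha y$. Let $L=\lceil\log(1/\alpha)+\log(1/h)\rceil$. Since $1/\alpha=2+n/N$, the hypotheses give
\[
L\to\infty,\qquad e^{-L}\le\alpha,\qquad L^2\sqrt h\to0 .
\]

\emph{The prior.} Take $\sigma$ from Lemma~\ref{l:sigma}, with Jordan decomposition $\sigma^+-\sigma^-$. Let $\omega^\pm$ be the image of $\sigma^\pm$ under $x\mapsto(x,x\pm\sqrt h)$. Define a positive measure on $[0,1]\times[0,2]$ by
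\begin{equation}\label{e:gamma}
\gamma=\frac{\eps_1}{2h}\bigl(\delta_{(h,0)}+\delta_{(0,h)}\bigr)+B\,\delta_{(1,1)}+\frac{\eps_1\beta}{2\sqrt h}\bigl(\omega^++\omega^-\bigr).
\end{equation}
The third part has mass at most $4L^2\sqrt h=o(1)$. The measure $(M/m)e^U\gamma$ has total mass $1/s+o(1)$. Put the missing mass at $(0,0)$, and let $G_m$ be the resulting law.

Since $U=1$ at $(1,1)$, the sums $\sum_jx_j$ and $\sum_jy_j$ have means $(1+o(1))M$, and $\sum_j|x_j-y_j|$ has mean $(\eps_1+o(1))M$. All summands lie in $[0,2]$. The multiplicative Chernoff bound gives $\Prob(\cE^c)\le e^{-\Omega(M)}$.

\emph{The Hellinger sum.} For $(a,b,c)\ne(0,0,0)$,
\[
mf_{G_m,s}(a,b,c)=M\,\frac{\alpha^{a+b}\beta^c}{a!\,b!\,c!}\int x^{a+c}y^b\,d\gamma .
\]
Each of these integrals is at least $B$, and $(\sqrt u-\sqrt z)^2\le(u-z)^2/(4B)$ for $u,z\ge B$. Hence
\begin{equation}\label{e:Sigma}
H(G_m,s)\le\frac M{4B}\sum_{a>b,\ c\ge0}\frac{\alpha^{a+b}\beta^c}{a!\,b!\,c!}\,\Delta_{abc}^2,\qquad
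\Delta_{abc}=\int x^c(x^ay^b-x^by^a)\,d\gamma .
\end{equation}
The atom at $(1,1)$ contributes nothing to any $\Delta_{abc}$. We again split the sum into three groups.

1) \emph{The patterns $(1,0,c)$.} We have $\Delta_{100}=0$. For $c\ge1$,
\[
\Delta_{10c}=\frac{\eps_1}2\Bigl(h^c-\beta\int x^c\,d\sigma\Bigr).
\]
This equals $\eps_1\alpha h^c$ for $c\le L$, and is at most $5L^2h$ in absolute value for $c>L$. The terms with $c>L$ sum to $O(\alpha\beta h^2L^4/L!)$, and $L^4/L!=o(e^{-L})=o(\alpha)$. This group therefore contributes $\eps_1^2\alpha^3\beta h^2+o(\alpha^2\beta h^2)$.

2) \emph{The pattern $(2,0,0)$.} Only the third part of \eqref{e:gamma} matters, and
\[
\Delta_{200}=-\eps_1\beta\Bigl(\int x\,d\sigma+\tfrac12\sqrt h\,\|\sigma\|\Bigr)=-(1+o(1))\,\eps_1\beta h .
\]
This pattern contributes $(\frac12+o(1))\,\eps_1^2\alpha^2\beta^2h^2$.

3) \emph{The patterns with $a+b\ge2$ and $k:=a+b+c\ge3$.} The first part of \eqref{e:gamma} adds nothing to $\Delta_{abc}$ if $c=0$, and at most $h^2$ in absolute value otherwise. For the third part, Taylor expansion in $y$ about $y=x$ gives
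\[
\frac{\eps_1\beta}2\Bigl[(b-a)\int x^{k-1}\,d\sigma+O\bigl(k^22^k\sqrt h\,\|\sigma\|\bigr)\Bigr],
\]
with an absolute implied constant. The integral is $h^{k-1}\le h^2$ if $k-1\le L$. Otherwise its absolute value is at most $4L^2h\le4L^22^{k-L}h$. Thus
\[
|\Delta_{abc}|\le\bigl(\beta+\ind\{c\ge1\}\bigr)k^22^kh\,\zeta,\qquad \zeta=O\bigl(L^22^{-L}+L^2\sqrt h\bigr)=o(1),
\]
where $\zeta$ does not depend on the pattern. Moreover $\alpha^{a+b}\beta^c(\beta+\ind\{c\ge1\})^2\le4\alpha^2\beta$, and $\sum_{a,b,c}k^44^k/(a!\,b!\,c!)$ is finite. This group therefore contributes $o(\alpha^2\beta h^2)$.

Since $\alpha+\beta/2=\frac12$, the sum in \eqref{e:Sigma} is $(\frac12+o(1))\,\eps_1^2\alpha^2\beta h^2$. Using $M^3\alpha^2\beta=s^3N^2n$, we obtain
\begin{equation}\label{e:final}
H(G_m,s)\le(1+o(1))\,\frac{s^5\eps_1^4}{8B}\,\frac{N^2n}{m^2}.
\end{equation}
Apply Proposition~\ref{p:conv}, and let $s\downarrow1$ and $\eps_1\downarrow\eps$. This proves the first claim.

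For the second claim, subsequences with $n=O(N)$ are already covered, so we may assume $N=o(n)$. Then $\beta\to1$. Take $\eps_1\in(\eps,1)$ and $B=(1-\eps_1)/e$, and replace \eqref{e:gamma} by
\[
\gamma=\frac{\eps_1}{2h}\bigl(\delta_{(h,0)}+\delta_{(h,2h)}\bigr)+B\,\delta_{(1,1)}.
\]
The bound on $\Prob(\cE^c)$ and the inequality \eqref{e:Sigma} hold as before. Now $\Delta_{10c}=0$ for all $c$, and $\Delta_{200}=-\eps_1h$. In the third group, $|\Delta_{abc}|=O(2^kh^2)$. So \eqref{e:final} holds with the new value of $B$, and the claim follows.
\end{proof}

\section{Conclusions and Future Work}

The optimal generalized error exponent in the sparse sample model of Huang and Meyn is given by the moment problem \eqref{e:R}. The exponent has also been determined for long test sequences, and for arbitrary distributions outside a narrow range of $n$. The following cases remain open:
\begin{enumerate}
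\item For arbitrary distributions with $n=o(m)$ but $n\log^4(2+n/N)\ne o(m)$, our bounds do not match. For $\eps<1$ they differ by the factor $(2-\eps)/(2-2\eps)$.
\item All results keep $\eps$ fixed and require $N=o(m)$. Sharp constants for $\eps\to0$, or for $N$ of order $m$, are not addressed.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{HM12} D. Huang and S. Meyn, ``Classification with high-dimensional sparse samples,'' in \emph{Proc. IEEE ISIT}, 2012. arXiv:1202.1574.
\bibitem{GP24} P. R. Gerber and Y. Polyanskiy, ``Likelihood-free hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, 2024. arXiv:2211.01126.
\bibitem{GHP23} P. R. Gerber, Y. Han, and Y. Polyanskiy, ``Minimax optimal testing by classification,'' in \emph{Proc. COLT}, 2023. arXiv:2306.11085.
\bibitem{Ziv} J. Ziv, ``On classification with empirically observed statistics and universal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, pp.~278--286, 1988.
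\bibitem{Gut} M. Gutman, ``Asymptotically optimal classification for multiple tests with empirically observed statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, pp.~401--408, 1989.
\bibitem{KWTV} B. G. Kelly, A. B. Wagner, T. Tularak, and P. Viswanath, ``Classification of homogeneous data with large alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~782--795, 2013.
\bibitem{KPS} G. Kumar, Y. Pote, and J. Scarlett, ``Asymmetric likelihood-free hypothesis testing,'' arXiv:2610.29798, 2026.
\bibitem{HM13} D. Huang and S. Meyn, ``Generalized error exponents for small sample universal hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1204.1563.
\bibitem{GuP} S. Gupta and E. Price, ``Sharp constants in uniformity testing via the Huber statistic,'' in \emph{Proc. COLT}, 2022, pp.~3113--3192.
\bibitem{Kip} A. Kipnis, ``The minimax risk in testing uniformity over large alphabets under missing-ball alternatives,'' \emph{IEEE Trans. Inf. Theory}, vol.~72, pp.~1831--1849, 2026.
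\bibitem{LeCam} L. Le Cam, \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.
\bibitem{GJN} A. Goldenshluger, A. Juditsky, and A. Nemirovski, ``Hypothesis testing by convex optimization,'' \emph{Electron. J. Statist.}, vol.~9, 2015.
\bibitem{DK} I. Diakonikolas and D. M. Kane, ``A new approach for testing properties of discrete distributions,'' in \emph{Proc. IEEE FOCS}, 2016. arXiv:1601.05557.
\bibitem{BFRSW} T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith, and P. White, ``Testing closeness of discrete distributions,'' \emph{J. ACM}, vol.~60, 2013. arXiv:1009.5397.
\bibitem{Val} P. Valiant, ``Testing symmetric properties of distributions,'' \emph{SIAM J. Comput.}, vol.~40, 2011.
\bibitem{WY} Y. Wu and P. Yang, ``Minimax rates of entropy estimation on large alphabets via best polynomial approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{SGB} C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels. I,'' \emph{Inform. Control}, vol.~10, pp.~65--103, 1967.
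\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, pp.~171--176, 1958.
\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}. Springer, 1993.
\end{thebibliography}

\end{document}
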